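# Hyperbolic distance as a sum of squares: a short proof of strong negative type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We write the distance of real hyperbolic space as an explicit weighted sum of squares $(f(x)-f(y))^2$, where the functions $f$ include every nonconstant monomial in the Klein coordinates. Lyons's theorem that real hyperbolic space has strong negative type then follows from the Weierstrass approximation theorem. The identity comes from the power series of the logarithm. The proof uses no integral geometry, no Cramér–Wold theorem and no earlier result on negative type.

## 1. Introduction

A metric space $(X,d)$ has *strong negative type* if, for all Borel probability measures $\mu_1,\mu_2$ with finite first moment, the signed measure $\nu=\mu_1-\mu_2$ satisfies

$$
\iint d(x,y)\,d\nu(x)\,d\nu(y)\le 0,
$$

with equality only when $\mu_1=\mu_2$. Finite first moment means that $\int d(o,x)\,d\mu_i(x)<\infty$ for some point $o$. For finitely supported measures, the inequality is called *negative type*, and the inequality together with its equality case is called *strict negative type*.

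**Theorem** (Lyons [7]). *For every $n\ge1$, real hyperbolic space $\mathbb H^n$ has strong negative type.*

### Previous work

Negative type of $\mathbb H^n$ is due to Gangolli [3] and to Faraut and Harzallah [2]. Strict negative type is due to Hjorth, Kokkendorff and Markvorsen [6]. I know of two proofs of the Theorem.

* **Lyons [7]** starts from the isometry-invariant measure on hyperbolic half-spaces and the Crofton formula for it, quoted from Robertson [9]. These give negative type. In the equality case, they show that $\mu_1$ and $\mu_2$ agree on almost every half-space. He concludes with an almost-everywhere version of the Cramér–Wold theorem, or alternatively with the strong negative type of Euclidean space.

* **Guella [5]** gives a proof that also covers infinite dimension. It uses a Laurent-type expansion of $\operatorname{arcosh}$. This reduces the problem to definiteness properties of other kernels, namely $\log\cosh d$ and negative powers of $\cosh d$, which are studied in [2, 4].

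### What is new

We prove one pointwise identity, (2) below, which gives the inequality and its equality case together. To my knowledge, this identity and the resulting proof are new.

The simplification is that the auxiliary results above are no longer needed. The only geometric input is the formula for the distance. The only analytic inputs, apart from basic measure theory, are the series for $\log(1-z)$ and the Weierstrass theorem. Section 2 contains the whole proof.

## 2. The proof

We use the Klein model [8, §6.1]. Thus $\mathbb H^n$ is the open unit ball $B\subset\mathbb R^n$, with

$$
\cosh d(x,y)=\frac{1-x\cdot y}{h(x)h(y)},\qquad h(x)=\sqrt{1-|x|^2}. \tag{1}
$$

For $x\in B$ and a uniformly random angle $\alpha$, consider the unit vector

$$
U=\bigl(x,\ h(x)\cos\alpha,\ h(x)\sin\alpha\bigr)\in\mathbb R^{n+2}.
$$

Let $M_k(x)$ be the vector of its moments of order $k$:

$$
M_k(x)=\bigl(\mathbb E[U_{i_1}\cdots U_{i_k}]\bigr)_{1\le i_1,\dots,i_k\le n+2}.
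$$

Its entries are bounded continuous functions of $x$. The entries whose indices are all at most $n$ are exactly the monomials $x_{i_1}\cdots x_{i_k}$.

**Proposition.** *For all $x,y\in B$,*

$$
d(x,y)=\sum_{k\ge1}\frac{|M_k(x)-M_k(y)|^2}{2k}. \tag{2}
$$

*Proof.* We first recall a classical integral. For a uniformly random angle $\theta$ and $t\ge0$,

$$
\mathbb E\log(2\cosh t-2\cos\theta)=t. \tag{3}
$$

Indeed, $2\cosh t-2\cos\theta=e^t\,|1-e^{-t+i\theta}|^2$. For $t>0$, its logarithm is the uniformly convergent series $t-2\sum_{k\ge1}e^{-kt}\cos(k\theta)/k$, which has mean $t$. The case $t=0$ follows by monotone convergence.

Now let $V=(y,\ h(y)\cos\beta,\ h(y)\sin\beta)$, with $\beta$ uniform and independent of $\alpha$. By (1),

$$
1-U\cdot V=h(x)h(y)\bigl(\cosh d(x,y)-\cos(\alpha-\beta)\bigr). \tag{4}
$$

By independence, $M_k(x)\cdot M_k(y)=\mathbb E[(U\cdot V)^k]$. The logarithmic series, (4) and (3) therefore give

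$$
\sum_{k\ge1}\frac{M_k(x)\cdot M_k(y)}{k}
=-\mathbb E\log(1-U\cdot V)
=\log\frac{2}{h(x)h(y)}-d(x,y). \tag{5}
$$

Here the sum and the expectation are exchanged by dominated convergence. Almost surely $s=U\cdot V$ lies in $[-1,1)$. The partial sums of $\sum s^k/k$ are bounded in modulus by $|\log(1-s)|$ when $s\ge0$, and by $1$ when $s<0$, since the series then alternates. Finally, $\log(1-s)$ is integrable by (3) and (4).

Add (5) for the pairs $(x,x)$ and $(y,y)$, and subtract twice (5) for $(x,y)$. The logarithms cancel, leaving (2). ∎

*Proof of the Theorem.* The terms of (2) are nonnegative. Their sum $d(x,y)\le d(0,x)+d(0,y)$ is integrable for each $\mu_i\otimes\mu_j$. We may therefore integrate (2) term by term against $\nu\otimes\nu$. Since $\nu(B)=0$, only the cross term of each square survives:

$$
\iint d(x,y)\,d\nu(x)\,d\nu(y)
=-\sum_{k\ge1}\frac1k\left|\int M_k\,d\nu\right|^2\le0. \tag{6}
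$$

If equality holds, then $\int M_k\,d\nu=0$ for every $k$. Hence $\mu_1$ and $\mu_2$ give the same integral to every monomial, and so to every polynomial. Regard them as measures on the compact ball $\overline B$. By the Weierstrass theorem, they give the same integral to every continuous function on $\overline B$. Thus $\mu_1=\mu_2$. ∎

## 3. Remarks

Nothing in this section is needed for the Theorem.

**Geometric meaning.** The unit sphere of $\mathbb R^{n+2}$ projects onto the closed Klein ball, and the fibre over $x\in B$ is a circle. Let $\omega_x$ be the uniform probability measure on this circle, which is the law of $U$. For unit vectors we have $1-u\cdot v=|u-v|^2/2$, so (3) and (4) give

$$
d(x,y)=\iint\log\frac1{|u-v|}\;d(\omega_x-\omega_y)(u)\,d(\omega_x-\omega_y)(v).
$$

Thus the hyperbolic distance between two points is the logarithmic energy of their two circles, carrying opposite unit charges. Identity (2) expands this energy in moments.

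**Infinite dimension.** The same proof gives the separable infinite-dimensional case of Guella's result [5]. Let $B$ be the open unit ball of $\ell^2$, with the metric (1).

The vectors $M_k(x)$ now have countably many entries. The expansion of $\mathbb E[(U\cdot V)^k]$ in coordinates remains valid because $\sum_i|U_iV_i|\le1$. Hence (2) holds, and integrating it one square at a time gives (6).

In the equality case, the Weierstrass theorem shows that $\mu_1$ and $\mu_2$ have the same finite-dimensional marginals. These marginals determine a Borel probability measure on $\ell^2$. The hyperbolic and norm topologies on $B$ agree, since $d$ is norm-continuous by (1), and

$$
|x-y|^2\le |x-y|^2+\bigl(h(x)-h(y)\bigr)^2=2h(x)h(y)\bigl(\cosh d(x,y)-1\bigr).
$$

So again $\mu_1=\mu_2$.

**Credit for the ingredients.** The link between negative type and sums of squares is due to Schoenberg [10], as is the use of power series in $u\cdot v$ with positive coefficients on spheres [11]. Combining such series with polynomial approximation is standard for kernels; see Steinwart [12]. Lyons [7] also works in the Klein model, and Guella [5] also argues by a series expansion.

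The integral (3) is a special case of Jensen's formula. It appears when the logarithmic kernel is expanded in rotationally invariant coordinates; see Cohl [1]. The step specific to the present proof is (4). It absorbs the angle in (3) into a Euclidean inner product, so that a single expansion of the logarithm produces the sum of squares.

## References

1. H. S. Cohl, *Fourier expansions for a logarithmic fundamental solution of the polyharmonic equation*, arXiv:1202.1811.
2. J. Faraut and K. Harzallah, *Distances hilbertiennes invariantes sur un espace homogène*, Ann. Inst. Fourier (Grenoble) **24** (1974), no. 3, 171–217.
3. R. Gangolli, *Positive definite kernels on homogeneous spaces and certain stochastic processes related to Lévy's Brownian motion of several parameters*, Ann. Inst. H. Poincaré Sect. B **3** (1967), 121–226.
4. J. C. Guella, *On Gaussian kernels on Hilbert spaces and kernels on hyperbolic spaces*, arXiv:2007.14697.
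5. J. C. Guella, *Generalization of the energy distance by Bernstein functions*, arXiv:2102.00633.
6. P. G. Hjorth, S. L. Kokkendorff and S. Markvorsen, *Hyperbolic spaces are of strictly negative type*, Proc. Amer. Math. Soc. **130** (2002), 175–181.
7. R. Lyons, *Hyperbolic space has strong negative type*, Illinois J. Math. **58** (2014), 1009–1013; arXiv:1408.2600.
8. J. G. Ratcliffe, *Foundations of Hyperbolic Manifolds*, 2nd ed., Graduate Texts in Mathematics 149, Springer, 2006.
9. G. Robertson, *Crofton formulae and geodesic distance in hyperbolic spaces*, J. Lie Theory **8** (1998), 163–172; arXiv:1302.5790.
10. I. J. Schoenberg, *Metric spaces and positive definite functions*, Trans. Amer. Math. Soc. **44** (1938), 522–536.
11. I. J. Schoenberg, *Positive definite functions on spheres*, Duke Math. J. **9** (1942), 96–108.
12. I. Steinwart, *On the influence of the kernel on the consistency of support vector machines*, J. Mach. Learn. Res. **2** (2001), 67–93.
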